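# Strict separation and global well-posedness for degenerate two-phase flow with dynamic capillary pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full two-pressure system for two-phase porous media flow with dynamic capillary pressure and mobilities that vanish at the extreme saturations. In two space dimensions, for data of any size, we prove that a saturation which starts uniformly away from 0 and 1 stays so on every finite time interval. The weak solution is then unique and depends Lipschitz continuously on its initial value. If the relaxation coefficient is integrable, every weak solution separates from 0 and 1 instantly. For power laws, our condition on the capillary law is necessary as well as sufficient in the class of data considered, apart from one borderline case. The proof rests on an approximate maximum principle for the pressure difference whose error is independent of the degeneracy. In three dimensions we show that breakdown requires both phases to degenerate, and we prove global well-posedness for two classes of laws.

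## 1. Introduction

With the capillary law of Hassanizadeh and Gray [9], the saturation $S$ and the phase potentials $p_w,p_o$ satisfy

$$
\begin{aligned}
\phi\,\partial_tS&=\operatorname{div}(\lambda_w(S)K\nabla p_w),\\
-\phi\,\partial_tS&=\operatorname{div}(\lambda_o(S)K\nabla p_o),\\
p_w-p_o&=\pi(S)+\psi(x)+\tau(S)\,\partial_tS .
\end{aligned}\tag{1}
$$

Here $\pi=-P_c$ is minus the static capillary pressure, $\psi$ accounts for gravity, and $\tau$ is the relaxation coefficient. We prescribe $S(0)=S_0$, the potentials $p_\alpha=p_\alpha^D$ on a part $\Gamma_D$ of the boundary, and zero fluxes on the rest.

The system degenerates because $\lambda_w(0)=\lambda_o(1)=0$. The model produces saturation overshoot, and for some laws travelling waves reach full saturation [5]. Two basic questions are therefore whether solutions reach the degenerate values and whether they are unique.

**Known results.**

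* For (1) with mobilities bounded away from zero, Koch, Rätz and Schweizer [11] proved existence, and Cao and Pop [2] proved uniqueness.
* For degenerate mobilities, weak solutions were constructed by Mikelić [12] for the Richards equation, by Cao and Pop [3] for the two-phase system, and by Milišić [13] for the scalar countercurrent equation with degenerate $\tau$. These results require relations between the exponents of the constitutive laws.
* For the scalar Richards equation, the single pressure obeys a maximum principle. Schweizer [14] used it to keep the saturation away from the critical values.
* The cross-diffusion extension [4] keeps the exponent restrictions of [13]. Jüngel, Milišić and Xhahysa [10] prove separation and conditional uniqueness for a finite-volume scheme for that model, with mesh-dependent constants.

To my knowledge, neither separation nor uniqueness was known for the degenerate system (1) in dimension two or higher. The obstacle is that $p_w-p_o$ is coupled to an unknown total velocity, which is only square integrable, so the scalar maximum principle does not apply.

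We prove both in the plane. The new tool is Proposition 4. Its use of level curves is inspired by the coarea proof of Wente's inequality by Bethuel and Ghidaglia [1]. The entropy estimate in Section 5 is that of [12, 3, 13].

## 2. Results

Put $\varrho(s)=\min\{s,1-s\}$ and fix any $T<\infty$. We assume the following.

**(H1)** $\Omega\subset\mathbb R^2$ is a bounded connected Lipschitz domain with piecewise smooth boundary. The set $\Gamma_D$ is a nonempty finite union of closed boundary arcs of positive length. The porosity $\phi(x)$ and the symmetric matrix $K(x)$ are measurable, bounded and uniformly positive. The function $\psi$ is Lipschitz, and $p^D_\alpha\in L^2(0,T;W^{1,\infty}(\Omega))$.

**(H2)** $\lambda_w,\lambda_o\in C^1(0,1)$ are positive and bounded, and
$$\varrho|\lambda_\alpha'|\le C\lambda_\alpha,\qquad \inf_{s\ge1/2}\lambda_w>0,\qquad \inf_{s\le1/2}\lambda_o>0.$$

**(H3)** $\tau,\pi\in C^1(0,1)$, $\tau>0$, $\pi'\ge0$, and, after shifting $\psi$, $\pi(1/2)=0$. On each of the intervals $(0,\frac12]$ and $[\frac12,1)$, one of the following holds.

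* **(A)** $\tau\ge c\varrho^{\theta}$ and $\pi'\ge c\varrho^{-\beta}$, where $\theta>-1$ and $\beta\ge2+\theta$. If $\theta>0$, we require $\beta>2+\theta$.
* **(B)** $\tau\ge c/\varrho$.

The mobilities may vanish to any finite order, unrelated to $\theta$ and $\beta$. For comparison, the planar existence theorem of [13] needs $\beta>4+2\theta$ and a mobility vanishing to order at least $\beta+\theta$. Case (B) allows bounded capillary pressures; non-integrable $\tau$ was studied for travelling waves in [6].

Define $B,\Pi,G_\alpha$ by
$$B'=\tau,\qquad \Pi'=\pi,\qquad G_\alpha''=\tau/\lambda_\alpha,$$
with $B,\Pi,G_\alpha,G_\alpha'$ vanishing at $1/2$, and let $G=G_w+G_o$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The spaces $W^{1,q}_D$ and $H^1_D$ consist of Sobolev functions with zero trace on $\Gamma_D$. Set
$$u=p_w-p_o,\qquad f=\phi\,\partial_tS,\qquad M(t)=1+\sum_\alpha\|p_\alpha^D(t)\|_{W^{1,\infty}},$$
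$$D(t)=\int_\Omega\Big(\tau(S)|\partial_tS|^2+\sum_\alpha\lambda_\alpha(S)|\nabla p_\alpha|^2\Big).$$

**Definition.** A *weak solution* is a measurable triple $(S,p_w,p_o)$ with $S\in W^{1,1}(0,T;L^1)$, $S(0)=S_0$, $0<S<1$ a.e., and
$$
\operatorname*{ess\,sup}_t\big(\|\Pi(S)\|_1+\|B(S)\|_{H^1}\big)+\int_0^T\Big(D+\int_\Omega\frac{\pi'(S)}{\tau(S)}|\nabla B(S)|^2\Big)dt<\infty. \tag{2}
$$
For a.e. $t$ we require $p_\alpha-p^D_\alpha\in W^{1,1}_D$, the last equation of (1) a.e. in $\Omega$, and
$$
\int\lambda_wK\nabla p_w\cdot\nabla\zeta=-\int f\zeta,\qquad
\int\lambda_oK\nabla p_o\cdot\nabla\zeta=\int f\zeta
\qquad(\zeta\in H^1_D\cap L^\infty). \tag{3}
$$
A saturation is *separated* if $\delta\le S\le1-\delta$ a.e. for some $\delta>0$.

The bounds (2) are those supplied by the energy and entropy estimates. No energy inequality is assumed.

**Theorem 1.** Assume (H1)–(H3).

**(a)** If $S_0\in H^1(\Omega)$ is separated, there is exactly one weak solution, and it is separated on $\Omega\times(0,T)$. Moreover $\partial_tS\in L^2(0,T;L^\infty)$ and $p_\alpha\in L^2(0,T;W^{1,m})$ for some $m>2$. Two such solutions with the same boundary data satisfy
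$$\|S-\bar S\|_{L^\infty(\Omega\times(0,T))}\le C\|S_0-\bar S_0\|_\infty .$$
The constant depends on the initial values only through their $H^1$ norms and separation constants.

**(b)** Suppose also that $\tau\in L^1(0,1)$. Then every weak solution, whatever its initial value, is separated on $\Omega\times(t_1,T)$ for every $t_1>0$. A weak solution exists whenever $0\le S_0\le1$, $B(S_0)\in H^1$, $\Pi(S_0)+G(S_0)\in L^1$, and the trace of $S_0$ on $\Gamma_D$ is separated.

Hypothesis (H3) implies
$$
\int_0^{1/2}\tau(1+|\pi|)\,ds=\int_{1/2}^1\tau(1+|\pi|)\,ds=\infty. \tag{4}
$$
Section 5.4 shows that (4) is necessary for (a). For power laws $\tau\asymp\varrho^\theta$, $\pi'\asymp\varrho^{-\beta}$, conditions (4) and (H3) are equivalent except when $\theta>0$ and $\beta=2+\theta$. In particular, for constant $\tau$ the exact threshold is $\beta\ge2$.

**Theorem 2.** Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $\Gamma_D=\partial\Omega$, $K\in C(\overline\Omega)$ and $\inf\tau>0$. Keep the other hypotheses, and let $S_0\in H^1\cap C(\overline\Omega)$ be separated.

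There is a unique maximal solution, on an interval $[0,T^*)$, which is separated on every shorter interval. Either it is separated on all of $(0,T)$, or for every $q>6$ both $\|1/\lambda_w(S)\|_q$ and $\|1/\lambda_o(S)\|_q$ are unbounded on $(0,T^*)$.

The first alternative holds, and this solution is the only weak solution, in each of the following cases:

1. one of the two mobilities is bounded away from zero;
2. $1+|\pi|\le C\tau$ and $\lambda_w^{-q}+\lambda_o^{-q}\le C(1+\Pi+B^6)$ for some $q>3/2$.

Case 2 includes the Brooks–Corey laws with $\tau\asymp1/\lambda_w+1/\lambda_o$.

We do not settle the general three-dimensional problem, or uniqueness from non-separated initial values. The example in Section 5.4 uses boundary pressures that are square integrable in time and may be unbounded. A weaker condition than (4) might suffice for bounded boundary data.

We will use the following direct consequences of (H2) and (H3). For some $n<\infty$ and $\kappa>1$,
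$$
\lambda_\alpha\ge c\varrho^{n},\qquad \tau^2+\tau\pi'\ge c\varrho^{-2},\qquad \tau^{-\kappa}\le C(1+\Pi). \tag{5}
$$
For the last bound, $1/\tau$ is bounded unless $\theta>0$. In that case $1+\Pi\ge c\varrho^{2-\beta}$ and $\beta-2>\theta$.

## 3. An approximate maximum principle for two pressures

For $0\le k<k'$ let $\Theta_{kk'}(y)=\min\{(y-k)_+,\,k'-k\}$. We begin with a standard weighted estimate; compare [15, 16].

**Lemma 3.** Let the dimension be $d\in\{2,3\}$, and let $1/q+1/r<2/d$. Suppose that $\lambda>0$, $z\in W^{1,1}_D$, and
$$\int_{\{k<z<k'\}}\lambda|\nabla z|^2\le(k'-k)\int_{\{z>k\}}|h|\qquad(0\le k<k').$$
Then $z\le C\|1/\lambda\|_q\|h\|_r$.

*Proof.* Put $A(k)=|\{z>k\}|$. Apply the embedding $W^{1,1}_D\subset L^{d/(d-1)}$ to $\Theta_{kk'}(z)$, followed by the Cauchy–Schwarz and Hölder inequalities. This gives
$$(k'-k)A(k')^{2-2/d}\le C\|1/\lambda\|_q\|h\|_r\,A(k)^{2-1/q-1/r}.$$
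The exponent on the right is the larger one, so Stampacchia's iteration lemma applies. ∎

The next proposition concerns a fixed time. Its constant involves no norm of $1/\lambda_w$ or $1/\lambda_o$.

**Proposition 4.** Let $\Omega,\Gamma_D,K$ satisfy (H1). Let $\lambda_w,\lambda_o$ be positive bounded functions on $\Omega$ whose reciprocals lie in every $L^q$, $q<\infty$. Let $\sigma\in H^1(\Omega)$ satisfy $0\le\sigma\le1$ and, for some $c_0>0$,
$$\lambda_w\ge c_0\ \text{ on }\{\sigma>0\},\qquad \lambda_o\ge c_0\ \text{ on }\{\sigma<1\}.$$
Suppose that $p_w,p_o\in H^1$ satisfy (3) with $f\in L^r$, $r>1$, and that on $\Gamma_D$ they agree with Lipschitz functions $p_\alpha^D$ bounded by $M\ge1$. Put
$$J=\sum_\alpha\int_\Omega(|p_\alpha|+|\nabla p_\alpha|)\,|\nabla\sigma| .$$
Then there is a function $Z$ such that
$$
\|Z-(p_w-p_o)\|_\infty\le C(M+J+\|f\|_r), \tag{6}
$$
$$
\int_{\{Z>k\}}f\le0\le\int_{\{Z<-k\}}f\qquad\text{for all }k\ge0. \tag{7}
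$$
The constant depends only on $\Omega,\Gamma_D,K,c_0,r$.

*Proof.* **Step 1: choice of an interface.** Fix $q<\infty$ with $1/q+1/r<1$. Choose $\tilde\sigma\in C^\infty(\mathbb R^2)$ so close to $\sigma$ in $H^1(\Omega)$ that replacing $\sigma$ by $\tilde\sigma$ increases $J$ by at most 1, and
$$
\int_{\{|\sigma-\tilde\sigma|\ge1/3\}}(\lambda_w^{-q}+\lambda_o^{-q})\le1. \tag{8}
$$

By Sard's theorem, for a.e. $s$ the set $\Gamma=\{\tilde\sigma=s\}\cap\overline\Omega$ is a regular level set. It is a finite disjoint union of smooth closed curves in $\Omega$ and smooth cross-cuts. The cross-cuts meet $\partial\Omega$ transversally, away from its corners and from the endpoints of $\Gamma_D$.

For a.e. $s$, the traces of $p_\alpha$ lie in $W^{1,1}(\Gamma)$, have tangential derivatives bounded by $|\nabla p_\alpha|$, and equal $p_\alpha^D$ on $\Gamma\cap\Gamma_D$. To see this, approximate $p_\alpha-p^D_\alpha$ in $H^1$ by smooth functions vanishing on $\Gamma_D$. By the coarea formula, a subsequence converges in $W^{1,1}(\Gamma)$, and hence uniformly on $\Gamma$, for a.e. $s$.

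The coarea formula also lets us fix such an $s\in(1/3,2/3)$ with
$$\sum_\alpha\|p_\alpha\|_{W^{1,1}(\Gamma)}\le J_1:=4(J+1).$$
For each component $\gamma$ of $\Gamma$ let $e_\gamma=\operatorname{osc}_\gamma p_w+\operatorname{osc}_\gamma p_o$. Since the components are curves,
$$
\sum_\gamma e_\gamma\le J_1. \tag{9}
$$

Put $\Omega_w=\Omega\cap\{\tilde\sigma>s\}$ and $\Omega_o=\Omega\cap\{\tilde\sigma<s\}$. Define $\lambda_*=\lambda_\alpha$ on $\Omega_\alpha$. Outside the set in (8) we have $\lambda_*\ge c_0$. Hence
$$
\|1/\lambda_*\|_q\le C. \tag{10}
$$

**Step 2: free and anchored curves.** Call $\gamma$ *free* if it bounds a Jordan domain $O_\gamma\subset\Omega$, either by itself or together with a closed arc of $\partial\Omega\setminus\Gamma_D$. Otherwise call it *anchored*.

If $\gamma$ is free, then $\overline{O_\gamma}$ misses $\Gamma_D$. Any other component that meets $\overline{O_\gamma}$ is contained in it, because it cannot cross $\gamma$. By the Jordan curve theorem, that component is also free. Thus $\overline{O_\gamma}$ misses every anchored curve.

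There is $d_0=d_0(\Omega,\Gamma_D)>0$ such that every component of length less than $d_0$ that misses $\Gamma_D$ is free. Indeed, such a curve lies in an interior disc or in a boundary chart where $\Omega$ is the region under a Lipschitz graph. If it is a cross-cut, the short boundary arc joining its endpoints cannot contain a component of $\Gamma_D$, and so it misses $\Gamma_D$.

An anchored curve therefore meets $\Gamma_D$ or has length at least $d_0$. It follows that
$$
|p_w|,\ |p_o|\le M_1:=M+(1+d_0^{-1})J_1\quad\text{on }\Gamma_D\text{ and on all anchored curves.} \tag{11}
$$

**Step 3: two potentials.** With $b=\sum_{\gamma\text{ free}}b_\gamma\mathbf 1_{O_\gamma}$, define
$$
\varphi=p_o\mathbf 1_{\Omega_o}-p_w\mathbf 1_{\Omega_w}+b,\qquad
U=p_w\mathbf 1_{\Omega_o}-p_o\mathbf 1_{\Omega_w}+b .
$$
Then $U-\varphi=p_w-p_o$. Across a free curve $\gamma$, both functions have the same jump $p_w+p_o\pm b_\gamma$. Choose the constant $b_\gamma$ so that this jump vanishes at one point of $\gamma$.

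The two one-sided traces of $\varphi$ on $\gamma$ then take values in a single closed interval of length $2e_\gamma$. The same holds for $U$. Near $\Gamma_D$ and near the anchored curves we have $b=0$, so all traces there lie in $[-M_1,M_1]$.

Let $\mathcal N$ be the union of $[-M_1,M_1]$ and these finitely many intervals. By (9),
$$|\mathcal N|\le2M_1+4J_1\le C(M+J).$$

**Step 4: two identities.** Let $g$ be bounded, continuous and piecewise affine. Suppose that $g$ is constant on each component of $\mathcal N$ and that $g(0)=0$. Writing $|v|_K^2=Kv\cdot v$, we claim that
$$
\int fg(\varphi)=\int_{\Omega_o}g'(\varphi)\lambda_o|\nabla p_o|_K^2+\int_{\Omega_w}g'(\varphi)\lambda_w|\nabla p_w|_K^2, \tag{12}
$$
$$
\int fg(U)=-\int_{\Omega_o}g'(U)\lambda_w|\nabla p_w|_K^2-\int_{\Omega_w}g'(U)\lambda_o|\nabla p_o|_K^2. \tag{13}
$$

Let $\zeta$ be $g(\varphi)$ or $g(U)$. On each curve $\gamma$, both traces of $\zeta$ equal one constant $\zeta_\gamma$. This constant is zero on anchored curves, and $\zeta$ vanishes on $\Gamma_D$. Hence $\zeta\in H^1_D\cap L^\infty$. Set
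$$\zeta^o=\zeta\mathbf 1_{\Omega_o}+\sum_{\gamma\text{ free}}\epsilon_\gamma\zeta_\gamma\mathbf 1_{O_\gamma},\qquad \zeta^w=\zeta-\zeta^o,$$
where $\epsilon_\gamma=1$ if $O_\gamma$ lies on the $\Omega_w$ side of $\gamma$, and $\epsilon_\gamma=-1$ otherwise. All jumps cancel, so
$$\zeta^\alpha\in H^1_D\cap L^\infty,\qquad\nabla\zeta^\alpha=\mathbf 1_{\Omega_\alpha}\nabla\zeta .$$

For $\zeta=g(\varphi)$, test the $p_o$ equation with $\zeta^o$ and the $p_w$ equation with $\zeta^w$. Adding the resulting expressions for $\int f\zeta^o$ and $\int f\zeta^w$ gives (12). For $\zeta=g(U)$, test the $p_w$ equation with $\zeta^o$ and the $p_o$ equation with $\zeta^w$. This gives (13).

**Step 5: conclusion.** Let $R(y)=\int_0^y\mathbf 1_{\mathbb R\setminus\mathcal N}$. Then $|R(y)-y|\le|\mathcal N|$ and $R'\in\{0,1\}$. The trace argument of Step 4 shows that $z=R(\varphi)\in H^1_D$. Taking $g=\Theta_{kk'}\circ R$ in (12) gives
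$$c\int_{\{k<z<k'\}}\lambda_*|\nabla z|^2\le(k'-k)\int_{\{z>k\}}|f| .$$
The choice $g=-\Theta_{kk'}\circ(-R)$ gives the same inequality for $-z$. By Lemma 3 and (10), $\|z\|_\infty\le C\|f\|_r$.

Put $Z=R(U)$. Then
$$|Z-(p_w-p_o)|\le|R(U)-U|+|\varphi|\le2|\mathcal N|+C\|f\|_r,$$
which proves (6). Finally, use the same two nondecreasing functions $g$ in (13), divide by $k'-k$, and let $k'\downarrow k$. This proves (7). ∎

## 4. Separation of weak solutions

**Proposition 5.** Assume (H1)–(H3), and let $(S,p_w,p_o)$ be a weak solution. Suppose that at some time $t_0\ge0$ we have $1/\varrho(S(t_0))\in L^q$ for every $q<\infty$. Then
$$\|p_w(t)\|_\infty+\|p_o(t)\|_\infty\le C\big(M(t)+D(t)^{1/2}\big)\qquad\text{for a.e. }t\in(t_0,T).$$
The constant depends only on the data, the bound (2), and $\|1/\varrho(S(t_0))\|_q$ for one large $q$.

*Proof.* **Step 1: regularity at almost every time.** Let $\xi=\log(S/(1-S))$. Its truncations are Lipschitz functions of $B(S)$. By (5), their gradients satisfy
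$$
|\nabla\xi|^2\le C\big(1+\pi'(S)/\tau(S)\big)|\nabla B(S)|^2. \tag{14}
$$
Since $\xi$ is finite a.e., Poincaré's inequality and (2) give $\xi(t)\in H^1$ for a.e. $t$. Trudinger's inequality in the plane implies
$$
\int_\Omega e^{q|\xi|}\le C\exp\big(Cq^2\|\xi\|_{H^1}^2\big). \tag{15}
$$
So at such times $1/\varrho(S)$ and $1/\lambda_\alpha(S)$ lie in every $L^q$, $q<\infty$. With $r=2\kappa/(\kappa+1)>1$, Hölder's inequality, (2) and (5) also give
$$
\|f\|_r\le CD^{1/2}. \tag{16}
$$

The $p_\alpha$ equation in (3) extends to all $\zeta\in W^{1,1}_D\cap L^\infty$ with $\sqrt{\lambda_\alpha}\nabla\zeta\in L^2$. Indeed, let $\eta$ be a smooth cutoff equal to 1 near 0. Then $\zeta\,\eta(\xi/j)\in H^1_D\cap L^\infty$, and $\|\zeta\nabla\eta(\xi/j)\|_2\to0$ as $j\to\infty$.

We may therefore test with $\Theta_{kk'}(\pm p_\alpha-M)$. For a fixed large $q$, Lemma 3 gives
$$
\|p_\alpha\|_\infty\le M+C\|1/\lambda_\alpha(S)\|_q\|f\|_r. \tag{17}
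$$

Next test with $(p_\alpha-p_\alpha^D)/(\lambda_\alpha+\varepsilon)$, and use $|\nabla\lambda_\alpha(S)|\le C\lambda_\alpha|\nabla\xi|$. Young's inequality yields
$$\int\frac{\lambda_\alpha}{\lambda_\alpha+\varepsilon}|\nabla p_\alpha|^2\le C\Big(M^2+\|p_\alpha-p^D_\alpha\|_\infty^2\|\nabla\xi\|_2^2+\|p_\alpha-p^D_\alpha\|_\infty\|f/\lambda_\alpha\|_1\Big).$$
The right side is finite and independent of $\varepsilon$. Thus $p_\alpha(t)\in H^1\cap L^\infty$ for a.e. $t$. We will not need a bound on this $H^1$ norm.

**Step 2: application of Proposition 4.** Take $\sigma=\min\{1,(3S-1)_+\}$. By (2), $\|\nabla\sigma\|_2\le C$. This gradient vanishes outside $I=\{1/3<S<2/3\}$, and
$$\|u\|_{L^2(I)}+\sum_\alpha\|\nabla p_\alpha\|_{L^2(I)}\le C(1+D^{1/2}).$$

The function $P=\sigma p_w+(1-\sigma)p_o$ satisfies $|P|\le M$ on $\Gamma_D$ and
$$\nabla P=\sigma\nabla p_w+(1-\sigma)\nabla p_o+u\nabla\sigma .$$
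Hence $\|P\|_2\le C(M+\|\nabla P\|_1)\le C(M+D^{1/2})$. Since $|p_\alpha|\le|P|+|u|$, we obtain $J\le C(M+D^{1/2})$.

By Proposition 4 and (16), for a.e. $t$ there is a function $Z$ satisfying (7) and
$$
|Z-\pi(S)-\tau(S)\partial_tS|\le\omega(t):=C\big(M+D^{1/2}\big),\qquad 1\le\omega\in L^2(0,T). \tag{18}
$$

**Step 3: a level-set inequality.** Fix $s\in[1/2,1)$, and put $E=\{S>s\}$ and $A=\{Z>\pi(s)+\omega\}$. By (7), $\int_Af\le0$. By (18), $f\ge0$ on $A\setminus E$, while on $E\setminus A$ we have
$$\tau(S)\partial_tS\le2\omega+\pi(s)-\pi(S).$$
Therefore
$$
\frac{d}{dt}\int\phi\,(S-s)_+=\int_Ef\le\int_{\{S>s\}}\frac{\phi}{\tau(S)}\big(2\omega+\pi(s)-\pi(S)\big)_+ . \tag{19}
$$
The function $Z$ does not appear in (19), so its measurability in time is irrelevant.

**Step 4: negative moments.** We treat the endpoint 1. In case (B), set $\beta=0$. For $Q,L\ge1$ and $y\ge1/2$, let
$$\mu(y)=\min\{(1-y)^{-Q},L\},\qquad \Phi(y)=\int_{1/2}^y(y-s)(1-s)^{-\beta}\mu(s)\,ds .$$
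Put $\Phi=0$ below $1/2$. Constants in this step are independent of $L$.

Write $\varrho=1-y$. If $\varrho\le1/6$, then $\Phi''\ge3^{-\beta-Q}\Phi''(y)$ on $[y-2\varrho,\,y-\varrho]$. If $\varrho>1/6$, then $\Phi''(y)\le C$. Hence
$$
\varrho^2\Phi''(y)\le C(1+\Phi(y)). \tag{20}
$$

We claim that
$$
\frac1{\tau(y)}\int_{1/2}^y\big(2\omega+\pi(s)-\pi(y)\big)_+\Phi''(s)\,ds\le C\omega^2(1+\Phi(y)). \tag{21}
$$
In case (A), $\Phi''(s)\le C\mu(y)\pi'(s)$ for $s\le y$. Since $\beta\ge2+\theta$, the left side is at most
$$C\omega^2\mu(y)\varrho^{-\theta}\le C\omega^2\varrho^2\Phi''(y).$$
In case (B), it is at most $C\omega\varrho\,\Phi'(y)$. Splitting the integral for $\Phi'$ at $y-\varrho$ gives $\varrho\,\Phi'(y)\le\Phi(y)+\varrho^2\Phi''(y)$. In both cases (21) follows from (20).

The function $Y(t)=\int\phi\,\Phi(S(t))$ is bounded, because $\Phi\le CL(1+\Pi)$. Integrate (19) in time and then against $\Phi''(s)\,ds$. Tonelli's theorem and (21) give
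$$Y(t)\le Y(t_0)+C\int_{t_0}^t\omega^2(1+Y).$$
By hypothesis, $Y(t_0)$ is bounded independently of $L$. Apply Gronwall's lemma and let $L\to\infty$ in (20). We obtain
$$\sup_{t\ge t_0}\int_{\{S>1/2\}}(1-S)^{2-\beta-Q}\le C_Q.$$

The endpoint 0 is treated in the same way, using the other inequality in (7). Since $Q$ is arbitrary, (5) bounds $\|1/\lambda_\alpha(S)\|_q$ uniformly on $(t_0,T)$. Now (16) and (17) prove the proposition. ∎

It remains to pass from pressure bounds to pointwise bounds on $S$.

**Lemma 6.** Assume (H3). Let $y$ be absolutely continuous on $[t_0,T]$, with $y(t_0)\in(0,1)$. Suppose that, as long as $0<y<1$,
$$\tau(y)\dot y=v-\pi(y),\qquad 1+|v|\le V\in L^2(t_0,T).$$
Then $\varrho(y)\ge\delta>0$ on $[t_0,T]$, where $\delta$ depends only on $\|V\|_{L^2}$ and a lower bound for $\varrho(y(t_0))$. If $\tau\in L^1(0,1)$ and $t_1>t_0$, such a bound holds on $[t_1,T]$ with $\delta$ depending on $t_1-t_0$ instead of $y(t_0)$.

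*Proof.* Let $\Lambda(y)=\big|\int_{1/2}^y\tau(1+|\pi|)\big|$. Then
$$\frac d{dt}\Lambda(y)\le(1+|\pi(y)|)\big(V-1-|\pi(y)|\big)\le\frac{V^2}4 .$$
By (4), $\Lambda$ tends to infinity at both endpoints. This proves the first claim.

If $\tau$ is integrable, then (A) holds at both endpoints, so $|\pi|\to\infty$ there. Integrating the equation gives
$$\Big|\int_{t_0}^{t_1}\pi(y)\,dt\Big|\le\|\tau\|_{L^1}+\|V\|_{L^1}.$$
Thus $|\pi(y)|\le C/(t_1-t_0)$ at some time in $[t_0,t_1]$. Apply the first claim from that time. ∎

For a.e. $x$, Proposition 5 lets us apply Lemma 6 to $y=S(x,\cdot)$, with $v=u-\psi$ and $V=C(M+D^{1/2})$. Taking $t_0=0$ shows that **every weak solution with separated initial value is separated**.

For an arbitrary weak solution, almost every $t_0$ is admissible by (15). The second part of Lemma 6 then proves the separation statement in Theorem 1(b).

## 5. Existence, uniqueness and sharpness

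### 5.1. Separated solutions

We use two classical facts. Let $v\in H^1_D$ be the weak solution of $-\operatorname{div}(A\nabla v)=h+\operatorname{div}H$, where $A$ is measurable and uniformly elliptic.

* If $d\le3$ and $m>d$, then $\|v\|_\infty\le C(\|h\|_2+\|H\|_m)$, by Stampacchia's truncation method [15].
* Under (H1), there is $m>2$ such that $\|v\|_{W^{1,m}}\le C(\|h\|_2+\|H\|_m)$. Both $m$ and $C$ depend only on the geometry and the ellipticity bounds. This is Gröger's theorem [7]; see [8] for its geometric hypothesis in the plane.

Let $S\in L^\infty$ with $\delta\le S\le1-\delta$. Insert
$$f=\phi\,\frac{p_w-p_o-\pi(S)-\psi}{\tau(S)}$$
into (3). The resulting linear system for $(p_w,p_o)$ is coercive, so it has a unique $H^1$ solution. Applying the two estimates to each equation gives
$$
\|p_\alpha\|_\infty+\|p_\alpha\|_{W^{1,m}}\le C_\delta M. \tag{22}
$$

Let $\bar S$ be a second such saturation. The differences $p_\alpha-\bar p_\alpha$ solve the linear system with the coefficients of $\bar S$ and zero boundary data. By (22), the right sides satisfy $\|h\|_2+\|H\|_m\le C_\delta M\|S-\bar S\|_\infty$. Coercivity, followed by the $L^\infty$ estimate, gives
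$$
\|p_\alpha-\bar p_\alpha\|_\infty\le C_\delta M\|S-\bar S\|_\infty . \tag{23}
$$

For separated saturations, (1) is therefore an ordinary differential equation in $L^\infty$:
$$\partial_tS=F(t,S):=\frac{p_w-p_o-\pi(S)-\psi}{\tau(S)} .$$
Both $\|F\|_\infty$ and the Lipschitz constant of $F$ are at most $C_\delta M(t)$. The contraction principle gives a maximal solution on an interval $[0,T^*)$. If this solution is separated on $(0,T^*)$, it has a separated limit at $T^*$, and maximality forces $T^*=T$.

Every separated weak solution satisfies this differential equation. Gronwall's lemma gives uniqueness and Lipschitz dependence among such solutions.

### 5.2. Energy and entropy: proof of Theorem 1(a)

Let $S_0\in H^1$ be separated. We have
$$
\partial_tB(S)=u-\psi-\pi(S). \tag{24}
$$
Spatial difference quotients and Gronwall's lemma give $B(S)\in H^1(0,T';H^1)$ for every $T'<T^*$. This justifies the following calculations.

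Testing (3) with $p_\alpha-p^D_\alpha$ and adding gives
$$\frac d{dt}\int\phi\,\Pi(S)+cD\le CM^2+CM\|\partial_tS\|_1 .$$
By (5), $\|\partial_tS\|_1^2\le CD\,(1+\|\Pi(S)\|_1)$. Young's inequality and Gronwall's lemma now bound $\sup_t\|\Pi(S)\|_1+\int_0^{T^*}D$.

Let $S^D(x,\cdot)$ solve (24) with $u$ replaced by $p_w^D-p_o^D$. For its initial value take any separated $H^1$ function with the same trace as $S_0$ on $\Gamma_D$. By Lemma 6 and difference quotients, $S^D$ is separated and bounded in $H^1$ on $[0,T]$. The traces of $B(S)$ and $B(S^D)$ on $\Gamma_D$ solve the same initial value problem, so $S=S^D$ there.

Test the $p_\alpha$ equation with $G_\alpha'(S)-G_\alpha'(S^D)$, and subtract the $p_o$ identity from the $p_w$ identity. Since $\lambda_\alpha\nabla G_\alpha'(S)=\nabla B(S)$, we get
$$\frac d{dt}\int\phi\,G(S)+\int K\nabla u\cdot\nabla B(S)\le CD^{1/2}.$$
Substituting for $u$ from (24) gives
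$$\frac d{dt}\int\Big(\phi\,G(S)+\tfrac12|\nabla B(S)|_K^2\Big)+\int\frac{\pi'(S)}{\tau(S)}|\nabla B(S)|_K^2\le C\big(1+D+\|\nabla B(S)\|_2^2\big).$$

Gronwall's lemma and the boundary values of $B(S)$ prove (2) on $(0,T^*)$. The maximal solution is thus a weak solution on that interval, and by Section 4 it is separated there. Hence $T^*=T$.

Section 4 also shows that every other weak solution with the same data is separated. The remaining claims of (a) follow from Section 5.1. ∎

### 5.3. Existence in Theorem 1(b)

Truncate $S_0$ to $[1/j,\,1-1/j]$, and let $(S^j,p^j_w,p^j_o)$ be the solution given by (a). Truncation does not increase $\Pi(S_0)$, $G(S_0)$ or $|\nabla B(S_0)|$. For large $j$, the same $S^D$ can be used. Hence (2) holds uniformly in $j$.

By (14) and the boundary values, $\xi^j$ is bounded in $L^2(0,T;H^1)$. Given $t_1>0$, choose $t_0^j<t_1/2$ with $\|\xi^j(t_0^j)\|_{H^1}\le C(t_1)$. Then (15), Proposition 5 and Lemma 6 show that $S^j$ is separated on $(t_1,T)$, uniformly in $j$.

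The $H^1$ bound on $B(S^j)$, estimate (16) and the Arzelà–Ascoli theorem give a subsequence with $S^j\to S$ in $C([0,T];L^1)$. After a diagonal extraction, on every interval $(t_1,T)$ the pressures converge weakly in $L^2(H^1)$ and $\partial_tS^j$ converges weakly in $L^2(L^2)$. All coefficients converge boundedly a.e. there.

The equations therefore pass to the limit. Lower semicontinuity, followed by $t_1\downarrow0$, gives (2). This completes the proof of Theorem 1. ∎

### 5.4. Necessity of (4)

Suppose that $\int_{1/2}^1\tau(1+\pi)<\infty$; the other endpoint is symmetric. The solution of
$$\tau(y)\dot y=1+\pi(y),\qquad y(0)=\tfrac12,$$
reaches 1 at the finite time $t_*=\int_{1/2}^1\tau/(1+\pi)$.

Take $\psi=0$, $S_0=1/2$, $p_o^D=0$ and $p_w^D=1+2\pi(y(t))$. These data satisfy (H1) with $T=t_*$, because
$$\int_0^{t_*}|p_w^D|^2\,dt\le4\int_{1/2}^1\tau(1+\pi)\,ds<\infty .$$
By (24), a separated solution would have trace $y(t)$ on $\Gamma_D$. Since $y(t)\to1$, no solution is separated on $(0,t_*)$.

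## 6. Proof of Theorem 2

For continuous coefficients on a smooth domain, the Calderón–Zygmund estimate gives (22) with $m=4$, locally uniformly for separated $S\in C(\overline\Omega)$. The $L^\infty$ part of (22) still depends only on $\delta$. The proof of (23) needs continuity of $S$ but not of $\bar S$.

Section 5.1 therefore applies in $C(\overline\Omega)$, and it gives uniqueness among all separated weak solutions. The estimates of Section 5.2 do not depend on the dimension. It remains to prove that a weak solution is separated under each of the stated conditions.

The extension of the class of test functions in Step 1 of Proposition 5 uses only $\xi\in H^1$, so it remains valid. Since $\inf\tau>0$, we have $\|f\|_2\le CD^{1/2}$. By Lemma 3, (17) holds with $r=2$ and any $q>6$.

Suppose first that $1/\lambda_o(S)$ is bounded in $L^q$ for some $q>6$; the case of $\lambda_w$ is symmetric. Then $\|p_o\|_\infty\le C(M+D^{1/2})$. The function
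$$Z=\operatorname{sgn}(p_w)\,(|p_w|-M)_+$$
satisfies (18). Testing the $p_w$ equation with $\Theta_{kk'}(\pm Z)$ shows that it also satisfies (7). Steps 3 and 4 of Proposition 5 and Lemma 6 now apply unchanged, so $S$ is separated. This proves the alternative in Theorem 2, and case 1.

In case 2, put $\lambda=\min\{\lambda_w,\lambda_o\}$. By (2) and the embedding $H^1\subset L^6$, the function $1/\lambda(S)$ is bounded in $L^q$ with $q>3/2$. Test the $p_\alpha$ equation with $\zeta_\alpha=\Theta_{kk'}(p_\alpha-M)$ and add:
$$\sum_\alpha\int\lambda_\alpha|\nabla\zeta_\alpha|_K^2=\int\frac\phi{\tau(S)}\big(\pi(S)+\psi-u\big)(\zeta_w-\zeta_o).$$
Here $u(\zeta_w-\zeta_o)\ge0$, and $(\pi+\psi)/\tau$ is bounded. Thus $z=(\max\{p_w,p_o\}-M)_+$ satisfies
$$\int_{\{k<z<k'\}}\lambda|\nabla z|^2\le C(k'-k)\,|\{z>k\}| .$$
Lemma 3 with $r=\infty$ gives $p_\alpha\le M+C$. The lower bound follows in the same way. Lemma 6 then shows that $S$ is separated. ∎
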